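\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\bfR}{\mathbb{R}}
\newcommand{\bfC}{\mathbb{C}}
\newcommand{\bfH}{\mathbb{H}}
\newcommand{\Ind}{\operatorname{Ind}}

\title{A Short Proof of the Index Formula for Constant Mean Curvature 1
Surfaces in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of de Lima and Rossman that
computes the index of a complete constant mean curvature 1 surface of
finite total curvature in hyperbolic 3-space from its compact Riemann
surface and secondary Gauss map. We use the secondary Gauss map as a
coordinate on finitely many sectors, where the singularities of the
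spherical metric disappear. A single density lemma then identifies
all the indices involved, including the volume constrained one. The
proof of the formula needs no auxiliary metric, no $L^p$ estimates and
no regularity of eigenfunctions. Continuity of the eigenfunctions at
the ends is recovered afterwards from Weyl's lemma.
\end{abstract}

\section{Introduction}

Bryant \cite{By} discovered that surfaces of constant mean curvature 1
in hyperbolic space $\bfH^3$ can be described by holomorphic data, much
as minimal surfaces in $\bfR^3$ can. The two classes also share their
second variation formula. For a complete minimal surface of finite
total curvature, Fischer-Colbrie \cite{FC} showed that the index can be
read off from the Gauss map on the compactified surface. For a complete
constant mean curvature 1 surface $M$ of finite total curvature in
$\bfH^3$, do Carmo and Silveira \cite{CS} showed that the index is
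finite, and de Lima and Rossman \cite{LR} found the counterpart of
Fischer-Colbrie's formula.

To describe it, let $\Sigma$ be the conformal compactification of $M$,
and let $d\bar s^2$ be the pull-back of the metric of the unit sphere by
the secondary Gauss map $G$. Then the operator $\bar L=\bar\triangle-2$
of $d\bar s^2$ has discrete spectrum, its eigenfunctions are continuous
on $\Sigma$, and
\[
 \Ind(M)=\Ind_u(M)=\Ind(\Sigma)
 =\#\{\text{negative eigenvalues of }\bar L\}.
\]
The three indices refer to volume preserving variations, to all
compactly supported variations, and to all smooth functions on $\Sigma$.
This is the main result of \cite{LR} (Lemmas 4.4, 5.2 and 5.3 and
Corollary 5.1 there), except that the first equality is obtained there
only to within one. An addendum to \cite{LR} notes that exact equality
follows from work of Barbosa and B\'erard \cite{BB}. Our aim is to give
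a simpler proof of the whole statement, exact equality included
(Theorem 5.1).

The difficulty lies at the ends. There $G$ behaves like $z^\mu$ with
$\mu>0$, so the conformal factor of $d\bar s^2$ is unbounded when
$\mu<1$. In \cite{LR} this is handled by comparison with a smooth metric
$d\tilde s^2$ on $\Sigma$, through the inclusions
\[
 H^1_{d\bar s^2}\subset H^1_{d\tilde s^2}\subset
 L^p_{d\tilde s^2}\subset L^2_{d\bar s^2}\qquad(p\text{ large}).
\]
These come from an argument by contradiction, the Rellich--Kondrachov
theorem and H\"older's inequality, respectively. The $L^p$ theory of
elliptic operators is then used to bound the eigenfunctions, so that
they can be cut off at the ends. Masamune and Rossman \cite{MR} use the
same chain of inclusions for more general singular metrics. For related
analysis on singular surfaces, see Troyanov \cite{T} and
Kokarev \cite{K}.

We replace this by two observations. First, the unbounded factor is due
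only to the choice of coordinate. A narrow sector with its vertex at an
end is carried by $G$ isometrically onto an ordinary sector of the round
sphere, and compactness can be checked one sector at a time, with no
need to glue the sectors together again (Lemma 4.1). Second, the index
of a continuous quadratic form is unchanged on passing to a dense
subspace, and the volume preserving variations are already dense in
$H^1_{d\bar s^2}$ (Lemma 5.1). So all the indices are identified at
once, without knowing anything about the eigenfunctions near the ends.

The individual devices are not new; our contribution is this route to
the theorem. Cutting a domain into pieces and dropping the matching
conditions is the idea of Neumann bracketing \cite[Chapter VI]{CH}. The
closest precedent we know for Lemma 4.1 is Finski's proof of Rellich's
theorem on flat cone surfaces by localization to plane domains
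\cite[Theorem 2.2]{Fi}. Logarithmic cut-off functions are used in
\cite{FC} and \cite{LR}, and combining them with truncation is the usual
way to remove a set of zero capacity (compare \cite[Section 1]{MR}).
Infinite volume is used in \cite[Lemma 2.2]{SB} to remove the volume
constraint in the case of index zero.

\section{Definition of index}

Let $M$ be a complete connected surface immersed in $\bfH^3$ with
constant mean curvature 1. Write $ds^2$, $dA$ and $K\le0$ for its
metric, area form and Gaussian curvature. We assume throughout that
$\int_M(-K)\,dA<\infty$. Laplacians are taken with the sign that makes
them nonnegative. Set
\[
 D(u,v)=\int_M\langle\nabla u,\nabla v\rangle\,dA,\qquad
 I(u,v)=D(u,v)+2\int_M Kuv\,dA,
\]
and abbreviate $D(u)=D(u,u)$ and $I(u)=I(u,u)$. The Dirichlet integral
$D$ depends only on the conformal structure. The second variation of
area, for a volume preserving variation with normal component $u$, is
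$I(u)$ (see \cite{Si}).

The \emph{index} of $I$ on a space of functions is the supremum of the
dimensions of the subspaces on which $I$ is negative definite. As in
\cite{LR}, $\Ind_u(M)$ is the index on $C_0^\infty(M)$, and $\Ind(M)$ is
the index on
\[
 \mathcal V=\Big\{u\in C_0^\infty(M)\ \Big|\ \int_M u\,dA=0\Big\}.
\]
On a horosphere $K\equiv0$, so both are zero. From now on $M$ is not a
horosphere.

\section{The Weierstrass representation}

We use the following standard facts from Bryant's theory
(\cite{By}, \cite{UY}; see also \cite[Sections 2 and 3]{RUY}). They are
also the starting point of \cite{LR}.

\begin{itemize}
\item $M$ is conformally a compact Riemann surface $\Sigma$ with a
finite nonempty set of points, the ends, removed.

\item The secondary Gauss map $G$ is a nonconstant multivalued
meromorphic function on $M$. It is determined up to rotations of the
Riemann sphere, and each of its branches satisfies
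\begin{equation}\label{eq:metric}
 d\bar s^2:=-K\,ds^2=\frac{4\,|dG|^2}{(1+|G|^2)^2}.
\end{equation}

\item In a coordinate $z$ centered at an end we have, after a rotation,
$G=z^\mu\hat G(z)$, where $\mu>0$ and $\hat G$ is holomorphic and
nonzero at $0$.

\item The Hopf differential $Q$ extends meromorphically to $\Sigma$,
and $ds^2\cdot d\bar s^2=4|Q|^2$.
\end{itemize}

The third fact holds at points of $M$ too, with $\mu$ a positive
integer. Taking $z\hat G(z)^{1/\mu}$ as a new coordinate, we see that
every point of $\Sigma$ is the center of a coordinate disk
$U=\{|z|<a\}$, with $a\le1$ and $U\setminus\{0\}\subset M$, on which
\[
 G=z^\mu
\]
after a rotation. We call $U$ a \emph{standard disk}.

Finitely many standard disks cover $\Sigma$. Hence the measure
$d\bar A=-K\,dA$ has smooth positive density outside a finite set $S$,
consisting of the ends and the zeros of $K$. Its total mass is finite
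by assumption. In particular $I$ is defined on $C^\infty(\Sigma)$, and
we write $\Ind(\Sigma)$ for its index there.

\begin{lemma}\label{lem:area}
$\int_M dA=\infty$.
\end{lemma}

\begin{proof}
Let $Q$ have order $n$ at an end. By the fourth fact, $ds$ is comparable
there to $|z|^\nu|dz|$, with $\nu=n+1-\mu$. Completeness forces
$\nu\le-1$, and then $|z|^{2\nu}$ is not integrable near $0$.
\end{proof}

\section{Showing compactness by cutting into sectors}

Let $L^2_{d\bar s^2}=L^2(\Sigma,d\bar A)$, with inner product
$(\cdot,\cdot)$. Let $\bar H^1$ be the usual Sobolev space of the
Riemannian surface $(\Sigma\setminus S,d\bar s^2)$, that is, the Hilbert
space
\[
 \bar H^1=\{u\in L^2_{d\bar s^2}\cap
 W^{1,2}_{\rm loc}(\Sigma\setminus S)\mid D(u)<\infty\},
 \qquad (u,v)_1=D(u,v)+(u,v).
\]
No condition is imposed at $S$. We have
\begin{equation}\label{eq:chain}
 \mathcal V\subset C_0^\infty(M)\subset C^\infty(\Sigma)\subset\bar H^1,
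\end{equation}
and the form $I(u,v)=(u,v)_1-3(u,v)$ is continuous on $\bar H^1$.

We need only the classical theorem of Rellich: for a bounded convex
open set $\Omega\subset\bfC$, the inclusion
$W^{1,2}(\Omega)\subset L^2(\Omega)$ is compact
\cite[Theorem 6.2]{Ad}.

\begin{lemma}\label{lem:compact}
The inclusion $\bar H^1\subset L^2_{d\bar s^2}$ is compact.
\end{lemma}

\begin{proof}
Cover $\Sigma$ by finitely many standard disks, and cut each along radii
into finitely many open sectors of angle less than $\pi/\mu$. On each
sector a branch of $w=z^\mu$ is a conformal diffeomorphism onto a convex
sector $\Omega\subset\{|w|<1\}$. By \eqref{eq:metric},
\[
 |dw|^2\le d\bar s^2\le4\,|dw|^2\qquad\text{on }\Omega.
\]
A bounded sequence in $\bar H^1$ is therefore bounded in each
$W^{1,2}(\Omega)$. By Rellich's theorem, a subsequence converges in
$L^2(d\bar A)$ on all of the finitely many sectors. Since these cover
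$\Sigma$ up to a null set, it converges in $L^2_{d\bar s^2}$.
\end{proof}

\section{The index and the eigenvalues of $\bar L$}

\begin{lemma}\label{lem:dense}
Both $C_0^\infty(\Sigma\setminus S)$ and $\mathcal V$ are dense in
$\bar H^1$.
\end{lemma}

\begin{proof}
Fix a smooth $h:\bfR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$
on $[2,\infty)$. For large $n$, let $\eta_n=h(-\frac1n\log|z|)$ on
disjoint standard disks about the points of $S$, and $\eta_n=1$
elsewhere. Then $\eta_n\in C_0^\infty(\Sigma\setminus S)$, $\eta_n\to1$
pointwise off $S$, and
\[
 D(\eta_n)=\frac{2\pi\,\#S}{n}\int_1^2h'(t)^2\,dt\longrightarrow0.
\]

Every $u\in\bar H^1$ is the limit of its truncations
$\max(-m,\min(u,m))$, by dominated convergence. If $u$ is bounded, then
$\eta_nu\to u$ in $\bar H^1$, by dominated convergence and the identity
\[
 d(u-\eta_nu)=(1-\eta_n)\,du-u\,d\eta_n.
\]
Each $\eta_nu$ has compact support in $\Sigma\setminus S$ and can be
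mollified there. So $C_0^\infty(\Sigma\setminus S)$ is dense.

Finally, the $\eta_n$ are bounded in $\bar H^1$, while
$\int_M\eta_n\,dA\to\infty$ by Lemma \ref{lem:area} and Fatou's lemma.
Hence any $u\in C_0^\infty(\Sigma\setminus S)$ is the limit in
$\bar H^1$ of
\[
 u-\frac{\int_M u\,dA}{\int_M\eta_n\,dA}\,\eta_n\ \in\ \mathcal V.
 \qedhere
\]
\end{proof}

An \emph{eigenfunction} of $\bar L=\bar\triangle-2$ on $\Sigma$ with
eigenvalue $\lambda$ is a nonzero $\phi\in\bar H^1$ such that
$I(\phi,v)=\lambda(\phi,v)$ for all $v\in\bar H^1$.

\begin{theorem}\label{thm:main}
Let $M$ be a complete constant mean curvature 1 surface in $\bfH^3$ with
finite total curvature, other than a horosphere.
\begin{enumerate}
\item The eigenvalues of $\bar L$ on $\Sigma$, repeated according to
multiplicity, form a sequence $\lambda_1\le\lambda_2\le\cdots\to\infty$,
and $L^2_{d\bar s^2}$ has an orthonormal basis of corresponding
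eigenfunctions.
\item $\Ind(M)=\Ind_u(M)=\Ind(\Sigma)=\#\{k\mid\lambda_k<0\}$.
\item Every eigenfunction is smooth on $M$, solves its equation
classically there, and is continuous on $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $f\in L^2_{d\bar s^2}$, define $Tf\in\bar H^1$ by requiring
$(Tf,v)_1=(f,v)$ for all $v\in\bar H^1$. As an operator on
$L^2_{d\bar s^2}$, $T$ is self-adjoint and nonnegative. It is injective
because $\bar H^1$ is dense in $L^2_{d\bar s^2}$, and compact by
Lemma \ref{lem:compact}. The spectral theorem gives an orthonormal basis
$\{\phi_k\}$ with $T\phi_k=\tau_k\phi_k$, where the $\tau_k>0$ decrease
to $0$. The eigenfunctions of $\bar L$ are exactly those of $T$, with
$\lambda_k=\tau_k^{-1}-3$.

\smallskip
(2) Since $(\phi_k,v)_1=\tau_k^{-1}(\phi_k,v)$, the functions
$\sqrt{\tau_k}\,\phi_k$ form an orthonormal basis of $\bar H^1$.
Parseval's identity in the two spaces gives
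\[
 I(u)=\sum_k\lambda_k\,(u,\phi_k)^2,\qquad u\in\bar H^1.
\]
So the index of $I$ on $\bar H^1$ is $N=\#\{k\mid\lambda_k<0\}$, and
\eqref{eq:chain} gives
\[
 \Ind(M)\le\Ind_u(M)\le\Ind(\Sigma)\le N.
\]
By Lemma \ref{lem:dense} we can choose $u_1,\dots,u_N\in\mathcal V$ so
close to $\phi_1,\dots,\phi_N$ that the matrix $\big(I(u_i,u_j)\big)$ is
still negative definite. Hence $\Ind(M)\ge N$.

\smallskip
(3) Let $\phi$ be an eigenfunction with eigenvalue $\lambda$. We work on
a standard disk $U$, with $z=x+iy$ and with Lebesgue measure, so that
\[
 d\bar A=\rho\,dx\,dy,\qquad
 \rho=\frac{4\mu^2|z|^{2\mu-2}}{(1+|z|^{2\mu})^2}.
\]
Take $\psi_n\in C_0^\infty(\Sigma\setminus S)$ converging to $\phi$ in
$\bar H^1$, and any $\chi\in C_0^\infty(U)$ equal to $1$ near $0$. Since
$\rho$ has a positive lower bound on the support of $d\chi$, the
gradients of $\chi\psi_n$ converge in $L^2(U)$. By Poincar\'e's
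inequality, $\chi\phi\in W_0^{1,2}(U)$. Thus
$\phi\in W^{1,2}_{\rm loc}(U)$, and testing against $C_0^\infty(U)$
shows that
\[
 -\phi_{xx}-\phi_{yy}=f:=(\lambda+2)\rho\,\phi
\]
as distributions on all of $U$. If the center of $U$ lies in $M$, then
$\mu$ is an integer and $\rho$ is smooth. In that case $\phi$ is a
smooth classical solution, by interior regularity
\cite[Corollary 8.11]{GT}.

If the center is an end, note that $\sqrt\rho\,\phi\in L^2(U)$ and that
$\sqrt\rho\le2\mu|z|^{\mu-1}$ lies in $L^q(U)$ for some $q>2$. So
$f\in L^s(U)$ for some $s>1$. Extend $f$ by zero outside $U$. Since
$\log|z|$ is locally in the dual space $L^{s/(s-1)}$, the convolution
$v=-\frac1{2\pi}\log|z|*f$ is continuous. By Weyl's lemma $\phi-v$ is
harmonic on $U$, so $\phi$ is continuous there.
\end{proof}

\begin{remark}
We took the largest natural definition of $\bar H^1$. By
Lemma \ref{lem:dense}, completing $C_0^\infty(M)$ or $C^\infty(\Sigma)$
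gives the same space. So does requiring weak derivatives across $S$,
since the first step in the proof of (3) applies to every element of
$\bar H^1$. Thus the eigenvalue problem does not depend on this choice.
\end{remark}

The theorem contains the finiteness result of \cite{CS} and, for finite
total curvature, Silveira's result \cite{Si} that only horospheres are
stable.

\begin{corollary}
For $M$ as in Theorem \ref{thm:main}, $\Ind(M)$ depends only on $\Sigma$
and $G$, and $1\le\Ind(M)<\infty$.
\end{corollary}

\begin{proof}
The eigenvalues depend only on $\Sigma$ and the metric
\eqref{eq:metric}. They tend to infinity, and the constant function $1$
has eigenvalue $-2$.
\end{proof}

\section{Examples}

We illustrate the formula with two examples from \cite{LR}.

\medskip\noindent
{\bf Enneper cousin:} Here $\Sigma=\bfC\cup\{\infty\}$ and $G=z$, so
$d\bar s^2$ is the round metric. Its Laplacian has eigenvalues
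$0,2,2,2,6,\dots$, and therefore $\Ind(M)=1$.

\medskip\noindent
{\bf Catenoid cousins:} Here $M=\bfC\setminus\{0\}$ and $G=z^\mu$. By
separation of variables \cite[Proposition 6.1]{LR}, the eigenvalues of
$\bar\triangle$ are $(p+q/\mu)(p+q/\mu+1)$ for integers $p,q\ge0$,
counted once if $q=0$ and twice otherwise. Such a number is less than
$2$ exactly when $p=0$ and $q<\mu$. Hence $\Ind(M)=2\lceil\mu\rceil-1$,
in agreement with the addendum to \cite{LR}.

\end{document}
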